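\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\esc}{esc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Maximum norm error of the upwind scheme]{On the maximum norm error
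of the upwind scheme on unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of convergence in the maximum norm of the upwind
finite volume scheme for linear transport on unstructured meshes, for
Lipschitz data and a time-independent Lipschitz velocity. The scheme was
known to have order $\frac12-\varepsilon$ for every $\varepsilon>0$, and the
error was expected to be $\cO(h^{1/2})$. We show that the answer depends on
the dimension. The worst-case error is of exact order (i) $h^{1/2}$ in the
plane and (ii) $(h\log\frac1h)^{1/2}$ in dimension three and higher. The
logarithm appears already for a constant velocity, smooth data, and conforming
tetrahedral meshes with finitely many cell shapes. The proofs rest on a priori
estimates for the dual scheme, the discrete Fokker--Planck equation of the
Markov chain behind the upwind scheme.
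\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the pointwise accuracy of the upwind scheme for the
transport equation
\begin{align}\label{eq:T}
\begin{cases}
u_t+a(x)\cdot Du=0 &\text{in }(0,\infty)\times\R^d,\\
u(0,x)=u_0(x) &\text{in }\R^d,
\end{cases}
\end{align}
where the velocity $a$ is bounded and Lipschitz and $u_0$ is Lipschitz. Given
a mesh of polyhedral cells $K$ of diameter at most $h$, the scheme reads
\begin{align}\label{eq:scheme}
u_K^{n+1}=u_K^n+\frac{\tau}{|K|}\sum_L q_{KL}\,(u_L^n-u_K^n),
\qquad u_K^0=\frac1{|K|}\int_Ku_0\,dx,
\end{align}
where $\tau$ is the time step and $q_{KL}\ge0$ is the flux of $a$ entering $K$
from its neighbour $L$.

This is the basic finite volume method for first order equations \cite{EGH},
and it is also the discontinuous Galerkin method of lowest order. On Cartesian
grids its error analysis goes back to Kuznetsov \cite{Kuz}. Unstructured
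meshes are harder, because the truncation error is then of order one and
convergence is due to cancellations between cells. Peterson \cite{Pet} showed
that on such meshes the order can drop to $\frac12$ even for smooth solutions.
Order one can be recovered under extra conditions on the mesh \cite{BGP}.

In integral norms the theory is well developed. Estimates of order $\frac12$
in $L^2$ are due to Johnson--Pitk\"aranta \cite{JP}, Vila--Villedieu
\cite{VV}, Despr\'es \cite{Des} and Merlet \cite{Mer}, for various forms of
the scheme and classes of data. For $BV$ data the same order holds in $L^1$,
see Merlet--Vovelle \cite{MV}, Delarue--Lagouti\`ere \cite{DL}, and
Aguillon--Boyer \cite{AB}. For rough velocities and weak distances we refer to
\cite{DLV,SS}.

In the maximum norm a gap has remained. Merlet \cite{Mer} proved order
$\frac12-\varepsilon$ for every $\varepsilon>0$ when $a$ is divergence free,
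and expected the optimal estimate to be $\cO(h^{1/2})$. Delarue and
Lagouti\`ere \cite{DL} obtained order $\frac12-\varepsilon$ for \eqref{eq:T}
by probabilistic methods, with no condition on $\dv a$, and they point out in
their introduction that the exact order is unknown. In dimension one they
prove the bound $\cO(h^{1/2})$. We are not aware of any later improvement in
dimension $d\ge2$. Here we close the gap. The expected estimate is true for
$d=2$ and false for every $d\ge3$, where the exact order is
$(h\log\frac1h)^{1/2}$.

Our use of a dual scheme parallels the work of Chowdhury, Ersland and Jakobsen \cite{CEJ}
on Mean Field Games, which builds on Carlini--Silva \cite{CS}. There a
monotone scheme is read as a Markov chain, the law of the chain solves a
\emph{dual scheme}, and convergence follows from a priori estimates on the
dual scheme. Two such estimates are central. One is tightness. The other is a
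bound on convex functions of the density, available when the transition kernel
is almost doubly stochastic. In \cite{CEJ} these estimates give compactness.
We prove quantitative estimates of a similar kind for the dual of \eqref{eq:scheme} and
play them against each other. The Markov chain associated with
\eqref{eq:scheme} was introduced in \cite{DL}.

\subsection*{Our contributions}\
\smallskip

{\bf A. Reduction to the dual scheme.} Let $g$ be the Green function of the
stationary dual scheme, and let
\[
\cV(g)=h\sum_{K,L}q_{KL}|g_K-g_L|.
\]
We show that the error is at most a constant times $h^{1/2}+\cV$, where $\cV$
is the supremum of $\cV(g)$ over the position of the pole (Proposition
\ref{prop:moment}). The proof uses a corrector, in the spirit of
homogenisation and of the geometric corrector of \cite{BGP}. Since $\cV$ does
not depend on $\tau$, we need neither a strict nor an inverse CFL condition.
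\smallskip

{\bf B. Analysis.} We estimate $\cV(g)$ one dyadic level of $g$ at a time.
\begin{enumerate}[1.]
\item (All levels) A dissipation estimate bounds the contribution of each
level by $C(hm)^{1/2}$, where $m$ measures the mass at that level. Only
$\cO(\log\frac1h)$ levels matter, and this gives the bound
$(h\log\frac1h)^{1/2}$ in any dimension (Theorem \ref{thm:d}).
\smallskip
\item (Low levels) By tightness around the characteristic, low levels carry
little mass. The bound is in terms of $\cV$ itself.
\smallskip
\item (High levels) We sweep a front through the mesh and follow a quadratic
functional of the values of $g$ on the front. This gives a new bound for the
high levels (Lemma \ref{lem:high}). For $d=2$ it combines with the previous
step to give $\cV\le Ch^{1/2}$ (Theorem \ref{thm:2}). Non-convex cells,
hanging nodes, compressible flows and stagnation points are all allowed.
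\end{enumerate}
The truncation argument in 1 is that of Boccardo--Gallou\"et \cite{BG}. Using
entropy to bound displacement goes back to Nash \cite{Nash}, and the entropy of
an adjoint density is also behind the logarithmic vanishing viscosity rates of
\cite{CD,CG}. The functional in 3 is related to Glimm's interaction potential
\cite{Gli} and to the ordered sums used for consensus dynamics in \cite{HT}.
\smallskip

{\bf C. A counterexample.} For $d\ge3$ we construct meshes on which the error
is at least $c(h\log\frac1h)^{1/2}$, for a constant velocity and one fixed
$u_0\in C_c^\infty$ (Theorem \ref{thm:lower}). The mechanism is due to Barlow
and Perkins \cite{BP}. They showed that a symmetric random walk on a subgraph
of $\Z^2$ can travel a distance $(n\log n)^{1/2}$ in $n$ steps, the most that
the bound of Carne and Varopoulos \cite{Car,Var} allows. We show that a
tetrahedral mesh can make the upwind chain perform such a walk in the plane
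transversal to the flow.

\subsection*{Outline of the paper}
Section \ref{sec:ass} contains the assumptions, and Section \ref{sec:disc}
introduces the Markov chain and the dual scheme. The results are stated and
discussed in Section \ref{sec:main}. Sections \ref{sec:primal} and
\ref{sec:dual} give the estimates for the upwind scheme and for its dual. They
are combined in Section \ref{sec:proof} to prove the upper bounds. The
counterexample is in Section \ref{sec:example}. Two technical lemmas are
proved in the appendices.

\section{Assumptions and Preliminaries}\label{sec:ass}

Throughout $d\ge2$. We write $y^\pm=\max\{\pm y,0\}$, $\Lip(f)$ for the
Lipschitz constant of $f$, and $|K|$ and $|\partial K|$ for the volume and
surface area of a polyhedron $K$. Our assumptions are the following.
\smallskip

\begin{description}
\item[(A)] (Velocity) There is $\Lambda\ge1$ such that $|a|\le\Lambda$ and
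$\Lip(a)\le\Lambda$.
\smallskip
\item[(T)] (Mesh) $\cT$ is a family of closed polyhedra with disjoint
interiors covering $\R^d$. If $K\ne L$ and $\sigma_{KL}=K\cap L$ has positive
area, then $\sigma_{KL}$ lies in a hyperplane and the outer unit normal
$n_{KL}$ of $K$ is constant on it. There are $h\in(0,\frac12]$ and
$\alpha\in(0,1]$ such that
\[
\diam K\le h,\qquad |K|\ge\alpha h^d,\qquad |\partial K|\le\alpha^{-1}h^{d-1}
\qquad\text{for all }K\in\cT.
\]
\item[(CFL)] (Time step) $0<\tau\le h/\alpha$ and $\tau\sum_Lq_{KL}\le|K|$ for
all $K\in\cT$.
\end{description}
\smallskip

\noindent Here
\[
q_{KL}=\Big(\int_{\sigma_{KL}}a\cdot n_{KL}\,dS\Big)^-
\]
if $K$ and $L$ share a face, and $q_{KL}=0$ otherwise. The conditions in (T)
are the usual ones in finite volume analysis, cf.\ \cite{EGH}. The letters
$C,c$ denote positive constants that depend only on $d,\Lambda,\alpha$, and
so do the constants in $\cO(\cdot)$ and the thresholds $h_0$.

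Let $x_K$ be the centroid of $K$ and $x_{KL}$ that of $\sigma_{KL}$. Then
$|x-x_K|\le h$ for $x\in K$, $|x_{KL}-x_K|\le h$, and $|x_K-x_L|\le2h$ for
neighbours. Set $q_K=\sum_Lq_{KL}$ and $q_K^*=\sum_Lq_{LK}$. Since
\begin{align}\label{eq:flux}
q_{LK}-q_{KL}=\int_{\sigma_{KL}}a\cdot n_{KL}\,dS,
\end{align}
the divergence theorem and (T) give
\begin{align}\label{eq:q}
|q_K-q_K^*|\le d\Lambda|K|\qquad\text{and}\qquad
q_K+q_K^*\le\frac{|K|}{\alpha^2h}\sup_K|a|.
\end{align}
The solution of \eqref{eq:T} is $u(t,x)=u_0(Z_t(x))$, where
$\frac d{dt}Z_t=-a(Z_t)$ and $Z_0(x)=x$.

\section{Discretisation of the transport equation}\label{sec:disc}

\subsection{The upwind scheme and its Markov chain}
Let $t_n=n\tau$, and let $u_h^n$ be the function equal to $u_K^n$ in $K$. For
grid functions $v$ define
\[
(\cA v)_K=\frac1{|K|}\sum_Lq_{KL}(v_L-v_K),\qquad P=I+\tau\cA.
\]
The scheme \eqref{eq:scheme} is $u^{n+1}=Pu^n$, and $P$ is a stochastic matrix
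by (CFL). Let $(K_n)$ be the Markov chain on $\cT$ with transition matrix $P$,
and let $X_n=x_{K_n}$. Then $u^n_{K_0}=\E_{K_0}[u^0_{K_n}]$, and hence
\begin{align}\label{eq:err}
|u^n_{K_0}-u(t_n,x)|\le\Lip(u_0)\big(h+\E_{K_0}|X_n-Z_{t_n}(x)|\big)
\qquad\text{for }x\in K_0.
\end{align}

\subsection{The dual scheme}
The law $m^n$ of $K_n$ solves
\begin{align}\label{eq:FP}
m_K^{n+1}=m_K^n+\tau\sum_L\Big(q_{LK}\frac{m_L^n}{|L|}
-q_{KL}\frac{m_K^n}{|K|}\Big),
\end{align}
which is the conservative upwind scheme for $m_t-\dv(am)=0$. We work with its
stationary version. Fix
\[
\lambda=20d\Lambda\alpha^{-2},\qquad Q_K=\lambda|K|+q_K,
\]
and note that $Q_K\ge q_K^*$ by \eqref{eq:q}. For a set of cells $\cB$ and a
pole $K_0\in\cB$, the Green function $g=g^{K_0,\cB}$ is the summable solution
of
\begin{align}\label{eq:dual}
\begin{cases}
Q_Kg_K-\sum_Lq_{LK}g_L=\one_{K=K_0},&K\in\cB,\\
g_K=0,&K\notin\cB.
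\end{cases}
\end{align}
We write $g^{K_0}$ when $\cB=\cT$. Let $(\xi_n)$ be the killed chain on $\cB$
with the substochastic transition matrix $q_{KL}/Q_K$.

\begin{lemma}\label{lem:basic}
Assume {\rm(A)}, {\rm(T)} and {\rm(CFL)}.
\begin{enumerate}[(a)]
\item Problem \eqref{eq:dual} has a unique summable solution, and $Q_Kg_K$ is
the expected number of visits to $K$ of the chain $\xi$ started at $K_0$.
Moreover $0\le g\le g^{K_0}$ and $\lambda\sum_K|K|g_K\le1$.
\item For every $K\in\cT$ we have $\sum_Lq_{LK}(g_K-g_L)\le\one_{K=K_0}$.
\item The resolvent $G=(\lambda-\cA)^{-1}$ on bounded grid functions satisfies
\begin{align}\label{eq:G}
(Gv)_{K_0}=\sum_K|K|g^{K_0}_Kv_K
=\tau\sum_{n\ge0}(1+\lambda\tau)^{-n-1}\,\E_{K_0}[v_{K_n}].
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
The row sums of $q_{KL}/Q_K$ are at most $1-ch$, so \eqref{eq:dual} is solved
by a Neumann series. This gives (a), the last inequality by summing
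\eqref{eq:dual} over $\cB$. Part (b) follows from $Q_K\ge q_K^*$ if $K\in\cB$
and from $g_K=0$ otherwise. For every finitely supported $f$ and every $v$,
\begin{align}\label{eq:duality}
\sum_K|K|f_K\big((\lambda-\cA)v\big)_K
=\sum_Kv_K\Big(Q_Kf_K-\sum_Lq_{LK}f_L\Big),
\end{align}
and the same holds for summable $f$ and bounded $v$. Taking $f=g^{K_0}$ gives
the first formula in (c). The second is the Neumann series of
$\lambda-\cA=\tau^{-1}(1+\lambda\tau-P)$.
\end{proof}

The quantities we need to estimate are
\begin{align}\label{eq:V}
\cV(f)=h\sum_{K,L}q_{KL}|f_K-f_L|,\qquad \cV=\sup_{K_0\in\cT}\cV(g^{K_0}),
\qquad \Sigma=h^{1/2}+\cV.
\end{align}
By \eqref{eq:q} and Lemma \ref{lem:basic}(a) we have
$\cV\le\Lambda/(\alpha^2\lambda)\le1$, so $h^{1/2}\le\Sigma\le2$.

\section{Convergence rates}\label{sec:main}

We now state the results. The upper bounds are proved in Section
\ref{sec:proof} and the lower bound in Section \ref{sec:example}. Let
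\[
\varepsilon_d(h)=
\begin{cases}
h^{1/2},&d=2,\\
(h\log\frac1h)^{1/2},&d\ge3.
\end{cases}
\]

\subsection{Upper bounds}

\begin{thm}[The plane]\label{thm:2}
Assume {\rm(A)}, {\rm(T)}, {\rm(CFL)} and $d=2$. Then for all $n\ge0$:
\begin{itemize}
\item[(i)] $\big(\E_{K_0}|X_n-Z_{t_n}(x)|^2\big)^{1/2}\le Ce^{Ct_n}h^{1/2}$
for all $K_0\in\cT$ and $x\in K_0$.
\item[(ii)] $\|u_h^n-u(t_n)\|_{L^\infty(\R^2)}\le Ce^{Ct_n}\Lip(u_0)\,h^{1/2}$.
\end{itemize}
\end{thm}

\begin{thm}[Higher dimensions]\label{thm:d}
Assume {\rm(A)}, {\rm(T)}, {\rm(CFL)} and $d\ge3$. Then {\rm(i)} and
{\rm(ii)} of Theorem \ref{thm:2} hold in $\R^d$ with $h^{1/2}$ replaced by
$(h\log\frac1h)^{1/2}$.
\end{thm}

\subsection{Lower bounds}

It is classical that $h^{1/2}$ cannot be improved. Take squares of side
$\rho$, $a=-e_1$, $\tau=\rho/2$ and $u_0(x)=\min\{|x_1-1|,1\}$. The number of
moves of the chain is then binomial, and the central limit theorem gives an
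error of at least $ch^{1/2}$ near the origin when $|t_n-1|\le\tau$. The next
result shows that the logarithm is needed as well.

\begin{thm}[Counterexample]\label{thm:lower}
Let $d\ge3$ and $a=-e_3$. There are $u_0\in C_c^\infty(\R^d)$ and
$\alpha,c,h_0>0$, depending only on $d$, with the following property. For
every $h\le h_0$ there are a mesh satisfying {\rm(T)} and a cell $K_0$ such
that
\[
u^n_{K_0}-u(t_n,x)\ge c\Big(h\log\frac1h\Big)^{1/2}
\qquad\text{for all }x\in K_0,\ t_n\in[1,2],
\]
whenever $\tau$ satisfies {\rm(CFL)}. For $d=3$ the mesh is a conforming
tetrahedral mesh with vertices in $\frac h3\Z^3$. For $d>3$ its cells are
products of such tetrahedra with cubes.
\end{thm}

Together these results identify the order.

\begin{corollary}[Exact order]
Let $d\ge2$, $T\ge2$, and let $\alpha>0$ be small enough in terms of $d$. The
supremum of $\|u_h^n-u(t_n)\|_{L^\infty}$ over $t_n\le T$, $\Lip(u_0)\le1$,
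and all $a,\cT,\tau$ satisfying {\rm(A)}, {\rm(T)} and {\rm(CFL)}, lies between
two positive multiples of $\varepsilon_d(h)$ as $h\to0$.
\end{corollary}

\subsection{Extension and discussion}

\subsection*{The continuity equation with measure data}
Let $m_0$ be a probability measure. Assign each point of $\R^d$ measurably to
a cell containing it, let $m_K^0$ be the mass assigned to $K$, and let $m^n$
solve \eqref{eq:FP}. Put $m_h^n=\sum_Km_K^n\delta_{x_K}$ and
$m(t)=(Z_t)_\#m_0$, and let $W_p$ be the Wasserstein distance.

\begin{corollary}
Under {\rm(A)}, {\rm(T)} and {\rm(CFL)} we have
$W_2(m_h^n,m(t_n))\le Ce^{Ct_n}\varepsilon_d(h)$. In the setting of Theorem
\ref{thm:lower} with $m_0=\delta_{x_{K_0}}$, we have
$W_1(m_h^n,m(t_n))\ge c\,\varepsilon_d(h)$ for $t_n\in[1,2]$ and small $h$.
\end{corollary}

\begin{proof}
Draw $x$ from $m_0$ and start the chain in the cell of $x$. Then
$(X_n,Z_{t_n}(x))$ is a coupling of the two measures, and part (i) of the
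theorems applies. For the lower bound, note that
$\int u_0\,d(m_h^n-m(t_n))=u^n_{K_0}-u(t_n,x_{K_0})+\cO(h)$.
\end{proof}

\subsection*{The implicit scheme}
Here no CFL condition is needed.

\begin{corollary}
Assume {\rm(A)} and {\rm(T)}, let $u_0$ be bounded and Lipschitz, and let
$u^n=(I-\tau\cA)^{-n}u^0$. If $\tau\le c$, then
\[
\|u_h^n-u(t_n)\|_{L^\infty}\le
Ce^{Ct_n}\Lip(u_0)\big(\varepsilon_d(h)+\tau^{1/2}\big).
\]
\end{corollary}

\begin{proof}
Sending the time step to zero in part (ii) of the theorems gives
$\|e^{t\cA}u^0-u(t)\|_{L^\infty}\le Ce^{Ct}\Lip(u_0)\varepsilon_d(h)$. We have
$u^n=\E[e^{\theta\cA}u^0]$, where $\theta$ is a sum of $n$ independent
exponential variables of mean $\tau$. It remains to use
$\E e^{C\theta}=(1-C\tau)^{-n}\le e^{2Ct_n}$ and
$\|u(\theta)-u(t_n)\|_{L^\infty}\le\Lambda\Lip(u_0)|\theta-t_n|$, where
$\E|\theta-t_n|\le(t_n\tau)^{1/2}$.
\end{proof}

\subsection*{On the role of the dimension}
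Lemma \ref{lem:high} holds in any dimension, and it bounds the part of
$\cV(g)$ above the level $s_*$ by roughly $h^{2-d}/s_*$. A Green function
spread over a tube of width $h^{1/2}$ has height $h^{-(d-1)/2}$. At this level
the bound is $h^{(3-d)/2}$, which is useful only for $d=2$. In the
counterexample the chain spends comparable times at about $\log\frac1h$
different levels.

\subsection*{On the assumptions}
As in \cite{DL}, the velocity does not depend on time, and the proof of the
upper bounds uses this. We make no claim about upper bounds for time-dependent
velocities. The counterexample has a constant velocity, so for $d\ge3$ it
rules out an $\cO(h^{1/2})$ estimate in the settings of both \cite{Mer} and
\cite{DL}.

\section{On the upwind scheme}\label{sec:primal}

In this section and the next we assume (A), (T) and (CFL). We first show that
the truncation error of the scheme is a discrete divergence. We then use it to
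bound the distance between the chain and the characteristic in terms of
$\cV$. Let $\mathbf x$ be the vector valued grid function $K\mapsto x_K$.

\begin{lemma}[Consistency]\label{lem:cons}
We have $(\cA\mathbf x)_K=-a(x_K)+R_K+\cO(h)$, where $R$ is bounded and, for
every summable $f$,
\begin{align}\label{eq:R}
\sum_K|K|f_KR_K=\sum_{K,L}q_{KL}(f_K-f_L)\,w_{KL},\qquad |w_{KL}|\le h.
\end{align}
\end{lemma}

\begin{proof}
By the divergence theorem,
\[
\int_Ka\,dx=\int_{\partial K}(a\cdot n)(x-x_K)\,dS-\int_K(\dv a)(x-x_K)\,dx.
\]
The last term is $\cO(h|K|)$. On the face $\sigma_{KL}$ we replace $x-x_K$ by
$x_{KL}-x_K$. The error is
\[
\int_{\sigma_{KL}}\big(a(x)-a(x_{KL})\big)\cdot n_{KL}\,(x-x_{KL})\,dS
=\cO(h^2|\sigma_{KL}|).
\]
By \eqref{eq:flux} and (T) it follows that
\[
|K|a(x_K)=\sum_L(q_{LK}-q_{KL})(x_{KL}-x_K)+\cO(h|K|).
\]
Add $|K|(\cA\mathbf x)_K=\sum_Lq_{KL}(x_L-x_K)$ to both sides. This gives the
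first claim with
\[
|K|R_K=\sum_L(q_{KL}w_{KL}-q_{LK}w_{LK}),\qquad w_{KL}=x_L-x_{KL},
\]
and \eqref{eq:R} follows by exchanging $K$ and $L$ in the second sum.
\end{proof}

Define the corrector $\chi=GR$. For a vector valued grid function $v$, let
\[
\Gamma(v)_K=\frac1{|K|}\sum_Lq_{KL}|v_L-v_K|^2
=\big(\cA|v|^2-2v\cdot\cA v\big)_K.
\]

\begin{lemma}[Corrector bounds]\label{lem:corr}
We have $|\chi|\le\cV$ and $G\Gamma(\chi)\le C\Sigma^2$ in every cell.
\end{lemma}

\begin{proof}
Fix $K_0$ and let $g=g^{K_0}$. The first bound follows from \eqref{eq:G} and
\eqref{eq:R} with $f=g$. Since $\cA\chi=\lambda\chi-R$,
\[
\Gamma(\chi)=-(\lambda-\cA)|\chi|^2-\lambda|\chi|^2+2\chi\cdot R,
\qquad\text{so}\qquad G\Gamma(\chi)\le2G(\chi\cdot R).
\]
Let $D=(G\Gamma(\chi))_{K_0}=\sum_{K,L}g_Kq_{KL}|\chi_K-\chi_L|^2$. We apply
\eqref{eq:R} to the components of $f=g\chi$ and write
$f_K-f_L=(g_K-g_L)\chi_L+g_K(\chi_K-\chi_L)$. By the Cauchy--Schwarz
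inequality and \eqref{eq:q},
\[
D\le2\cV^2+2h\Big(\sum_Kq_Kg_K\Big)^{1/2}D^{1/2}\le2\cV^2+C(hD)^{1/2}.
\]
Since $D$ is finite, $D\le C(\cV^2+h)$.
\end{proof}

\begin{proposition}[Distance to the characteristic]\label{prop:moment}
For all $K_0\in\cT$, $x\in K_0$ and $n\ge0$,
\[
\big(\E_{K_0}|X_n-Z_{t_n}(x)|^2\big)^{1/2}\le Ce^{Ct_n}\Sigma.
\]
\end{proposition}

\begin{proof}
Let $Y=\mathbf x+\chi$. By Lemmas \ref{lem:cons} and \ref{lem:corr},
\[
(\cA Y)_K=-a(x_K)+\lambda\chi_K+\cO(h)=-a(x_K)+\cO(\Sigma).
\]
Moreover $\Gamma(\mathbf x)\le Ch$ by \eqref{eq:q}, so
$G\Gamma(Y)\le C\Sigma^2$. The process
$M_n=Y_{K_n}-Y_{K_0}-\tau\sum_{k<n}(\cA Y)_{K_k}$ is a martingale, and by
\eqref{eq:G},
\[
\E|M_n|^2\le\sum_{k<n}\E|Y_{K_{k+1}}-Y_{K_k}|^2
=\tau\sum_{k<n}\E\,\Gamma(Y)_{K_k}
\le(1+\lambda\tau)^n\big(G\Gamma(Y)\big)_{K_0}\le Ce^{\lambda t_n}\Sigma^2.
\]
We now compare the identities
\begin{align*}
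X_n&=x-\tau\sum_{k<n}a(X_k)+M_n+\cO\big((1+t_n)\Sigma\big),\\
Z_{t_n}(x)&=x-\tau\sum_{k<n}a(Z_{t_k}(x))+\cO(t_n\tau).
\end{align*}
As $\tau\le C\Sigma$, the quantity $E_n=(\E|X_n-Z_{t_n}(x)|^2)^{1/2}$ satisfies
$E_n\le\Lambda\tau\sum_{k<n}E_k+Ce^{Ct_n}\Sigma$. The discrete Gronwall lemma
completes the proof.
\end{proof}

\section{On the dual scheme}\label{sec:dual}

In this section $g=g^{K_0,\cB}$ is a Green function. We write $|\{g>s\}|$ for
the total volume of the cells where $g_K>s$.

\subsection{Tightness and dissipation}

\begin{lemma}[Tightness]\label{lem:tight}
There is $\gamma=\gamma(d,\Lambda,\alpha)>0$ such that
\[
s\,|\{g>s\}|\le C\min\{1,s\Sigma\}^{\gamma}\qquad\text{for all }s>0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(a) we may assume that $g=g^{K_0}$ and
$\theta:=s\Sigma\le1$. Fix $x\in K_0$, $T\ge0$ and $r\ge h$. Let $U$ be the set
of cells whose centroids are within distance $r$ of the curve
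$\{Z_t(x):0\le t\le T\}$. The curve has length at most $\Lambda T$ and
$d\ge2$, so these cells have total volume at most $C(1+T)r(1+r)^{d-1}$.

Apply \eqref{eq:G} to the indicator function of $\cT\setminus U$. For
$t_n\le T$ we use Proposition \ref{prop:moment} and Markov's inequality. The
terms with $t_n>T$ add up to at most
$\lambda^{-1}(1+\lambda\tau)^{-T/\tau}\le e^{-cT}$. Therefore
\[
s|\{g>s\}|\le s\sum_{K\in U}|K|+\sum_{K\notin U}|K|g_K
\le C(1+T)\,sr(1+r)^{d-1}+Ce^{CT}\frac\Sigma r+e^{-cT}.
\]
Take $r=\Sigma\,\theta^{-1/(d+1)}$. Since $\Sigma\le2$, both $sr(1+r)^{d-1}$
and $\Sigma/r$ are at most $C\theta^{1/(d+1)}$. The result follows when $T$ is
a small enough multiple of $\log\frac1\theta$.
\end{proof}

Let $\delta_s(y,z)$ be the length of the part of the interval between $y$ and
$z$ that lies in $[s,2s]$. Then $|y-z|=\sum_{s\in2^\Z}\delta_s(y,z)$ for
$y,z\ge0$. Let $\bar a$ be the supremum of $|a|$ over the cells of $\cB$.

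\begin{lemma}[Dissipation]\label{lem:diss}
For every $s>0$,
\begin{align}
h\sum_{K,L}q_{LK}\,\delta_s(g_K,g_L)&\le C\big(h\bar a\,s|\{g>s\}|\big)^{1/2},
\label{eq:level}\\
\sum_{K:\,g_K<s}\ \sum_Lq_{LK}(g_L-s)^+&\le2.\label{eq:over}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta$ be convex on $[0,\infty)$ with $\eta(0)=0$ and a subgradient
$\eta'\in[0,1]$. Set $B(y,z)=\eta(y)-\eta(z)-\eta'(z)(y-z)\ge0$. Multiply the
inequality of Lemma \ref{lem:basic}(b) by $\eta'(g_K)$ and sum over $K$ to get
\[
\sum_K(q_K^*-q_K)\eta(g_K)+\sum_{K,L}q_{LK}B(g_L,g_K)\le1.
\]
The first sum is at least $-d\Lambda\sum_K|K|g_K\ge-1$, so the second is at
most $2$. The choice $\eta(y)=(y-s)^+$ gives \eqref{eq:over}.

Next take $\eta'(0)=0$ and $\eta''=s^{-1}\one_{[s,2s]}$. Then
$B\ge\delta_s^2/(2s)$, and hence $\sum q_{LK}\delta_s(g_K,g_L)^2\le4s$. Only
pairs with $\max\{g_K,g_L\}>s$ contribute, and by \eqref{eq:q} the sum of
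$q_{LK}$ over these pairs is at most $\bar a\,|\{g>s\}|/(\alpha^2h)$. The
Cauchy--Schwarz inequality now gives \eqref{eq:level}.
\end{proof}

\begin{proposition}\label{prop:log}
We have $\cV(g)\le C(\bar a\,h\log\frac1h)^{1/2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:level},
$\cV(g)\le C(h\bar a)^{1/2}\sum_{s\in2^\Z}(s|\{g>s\}|)^{1/2}$. By Lemma
\ref{lem:tight}, the terms with $s<1$ add up to at most $C$. Since
$g\le Ch^{-d}$, at most $C\log\frac1h$ terms with $s\ge1$ are non-zero.
Moreover
\[
\sum_{s\in2^\Z}s|\{g>s\}|\le2\sum_K|K|g_K\le2.
\]
By the Cauchy--Schwarz inequality, the terms with $s\ge1$ add up to at most
$C(\log\frac1h)^{1/2}$.
\end{proof}

\subsection{The high levels}
Let $\cB$ be finite and totally ordered. For $K\in\cB$, let $\esc(K)$ be the
probability that the killed chain $\xi$, started at $K$, is at no time $n\ge1$
in $K$ or in a cell that precedes $K$. If all transitions go forward in the
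order, then $\esc\equiv1$.

\begin{lemma}[High levels]\label{lem:high}
For every total order on $\cB$ and every $s_*>0$,
\[
\sum_{K:\,g_K\ge s_*}Q_K\esc(K)^2\sum_Lq_{LK}|g_K-g_L|\le\frac4{s_*}.
\]
\end{lemma}

\begin{proof}
1. (The fronts) Let $\cS_j$ consist of the first $j$ cells of $\cB$. Its
equilibrium measure is
\[
\mu_j(L)=Q_L\,\Prob_L\big(\xi_n\notin\cS_j\text{ for all }n\ge1\big),
\qquad L\in\cS_j.
\]
For $s>0$ set
\[
N_j(s)=\sum_{L\in\cS_j}\mu_j(L)\one_{g_L>s},\qquad N_0=0.
\]
These functions are non-increasing and right-continuous. By Lemma
\ref{lem:basic}(a) and a decomposition according to the last visit to $\cS_j$,
\begin{align}\label{eq:mass}
\int_0^\infty N_j\,ds=\sum_{L\in\cS_j}\mu_j(L)g_L
=\Prob_{K_0}(\xi\text{ visits }\cS_j).
\end{align}
This is non-decreasing in $j$ and at most $1$. In particular $N_j(s)\le1/s$.

\smallskip\noindent
2. (Adding a cell is an averaging) Let $K$ be the $j$-th cell and
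$\mu=\mu_j(K)=Q_K\esc(K)$. Let $\hat\xi$ be the killed chain on $\cB$ with
transition matrix $\hat\pi_{LL'}=q_{L'L}/Q_L$, which is substochastic since
$q_L^*\le Q_L$. For $L\in\cS_{j-1}$, a decomposition according to the last
visit to $K$ gives
\begin{align*}
\mu_{j-1}(L)-\mu_j(L)
&=Q_L\,\Prob_L(\xi\text{ visits }K\text{ and never returns to }\cS_{j-1})\\
&=\mu\,\frac{Q_L}{Q_K}\sum_{n\ge1}
\Prob_L(\xi_1,\dots,\xi_{n-1}\notin\cS_{j-1},\ \xi_n=K)=:\mu\,c_L.
\end{align*}
For a path $L=L_0,\dots,L_n=K$ we have
\[
\frac{Q_L}{Q_K}\prod_{i=1}^n\frac{q_{L_{i-1}L_i}}{Q_{L_{i-1}}}
=\prod_{i=1}^n\hat\pi_{L_iL_{i-1}}.
\]
So $c_L$ is the probability that $\hat\xi$, started at $K$, first enters
$\cS_{j-1}$ at $L$. In particular $\sum_Lc_L\le1$. Thus
\[
\Delta(s):=N_j(s)-N_{j-1}(s)=\mu\Big(\one_{g_K>s}-\sum_Lc_L\one_{g_L>s}\Big)
\]
is non-negative for $s<g_K$ and non-positive for $s\ge g_K$. Let $I_\pm$ be
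the integrals of $\Delta^\pm$ over $(0,\infty)$. Then $I_+\ge I_-$ by
\eqref{eq:mass}.

\smallskip\noindent
3. (A lower bound for $I_+$) Let $v=\min\{g,g_K\}$. By \eqref{eq:dual} we have
$g\ge\hat\pi g$ on $\cB$, and therefore $v\ge\hat\pi v$. Hence $v(\hat\xi_n)$,
set to zero after killing, is a non-negative supermartingale. Since
$K\notin\cS_{j-1}$, optional stopping gives
$\sum_Lc_Lv_L\le(\hat\pi v)_K$. It follows that
\[
I_+=\mu\Big(g_K-\sum_Lc_Lv_L\Big)\ge
\frac\mu{Q_K}\Big(Q_Kg_K-\sum_Lq_{LK}\min\{g_L,g_K\}\Big).
\]
The last bracket is at least $\sum_Lq_{LK}(g_K-g_L)^+$ because
$Q_K\ge q_K^*$. It is also at least $\sum_Lq_{LK}(g_L-g_K)^+$ because
$Q_Kg_K\ge\sum_Lq_{LK}g_L$. Hence
\begin{align}\label{eq:Iplus}
I_+\ge\frac\mu{2Q_K}\sum_Lq_{LK}|g_K-g_L|.
\end{align}

\noindent
4. (The functional) Let $\Theta(N)=\int_0^N\min\{y,1/s_*\}\,dy$ and
$\Pi_j=\int_0^\infty\Theta(N_j(s))\,ds$. Then $\Pi_0=0$, and
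$\Pi_j\le1/s_*$ by \eqref{eq:mass}. We have
$\Pi_j-\Pi_{j-1}=\int_0^\infty\Delta\,\phi\,ds$, where
\[
\phi(s)=\int_0^1\min\big\{(1-\theta)N_{j-1}(s)+\theta N_j(s),\,1/s_*\big\}
\,d\theta
\]
is non-negative and non-increasing. If $g_K=0$, then $I_+=I_-=0$ and
$\Pi_j=\Pi_{j-1}$. Otherwise step 2 gives
\[
\Pi_j-\Pi_{j-1}\ge\phi(g_K-)I_+-\phi(g_K)I_-
\ge\big(\phi(g_K-)-\phi(g_K)\big)I_+\ge0.
\]
Now let $g_K\ge s_*$. Then $N_{j-1}(g_K-)$ and $N_j(g_K-)$ are at most
$1/s_*$, so $\phi=\frac12(N_{j-1}+N_j)$ at $g_K-$ and at $g_K$. The function
$N_j$ drops by at least $\mu$ at $g_K$, so $\phi$ drops by at least $\mu/2$.
By \eqref{eq:Iplus},
\[
\Pi_j-\Pi_{j-1}\ge\frac{\mu^2}{4Q_K}\sum_Lq_{LK}|g_K-g_L|.
\]
Summing over $j$ proves the lemma.
\end{proof}

The graph of the chain may have cycles, so an order with $\esc\equiv1$ need
not exist. We show that a random order is good enough in regions where the flow
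has a definite direction:
\smallskip
\begin{description}
\item[(F)] $d=2$, $\cB$ is finite, and there are a unit vector $\nu$ and a
number $\beta\ge h^{1/4}$ such that $|a+\beta\nu|\le\beta/4$ on the cells of
$\cB$.
\end{description}

\begin{lemma}[Upstream decay]\label{lem:decay}
Assume {\rm(F)} and $h\le h_0$. Then $Q_K\ge c\beta h$ for $K\in\cB$, and
\[
Q_L\,g_L^{K,\cB}\le Ce^{-c|x_L-x_K|/h}\qquad
\text{for all }K,L\in\cB\text{ with }(x_L-x_K)\cdot\nu\le h.
\]
\end{lemma}

The proof is a weighted energy estimate and is given in Appendix
\ref{app:decay}.

\begin{proposition}\label{prop:high}
Assume {\rm(F)} and $h\le h_0$. Then for every $s_*>0$,
\[
h\sum_{K:\,g_K\ge s_*}\ \sum_Lq_{LK}|g_K-g_L|\le\frac C{\beta s_*}.
\]
\end{proposition}

\begin{proof}
Let $\omega_L$, $L\in\cB$, be independent exponential variables of mean one,
and order $\cB$ by increasing values of $x_L\cdot\nu/h+\omega_L$. We claim
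that $\E_\omega\esc(K)\ge c$ for every $K\in\cB$. Then
$\E_\omega[\esc(K)^2]\ge c^2$, and the result follows by averaging Lemma
\ref{lem:high} over $\omega$ and using $Q_K\ge c\beta h$.

Let $p_K$ be the probability, for fixed $\omega$, that $\xi$ started at $K$
never visits a cell that precedes $K$. A decomposition according to the last
visit to $K$ and Lemma \ref{lem:decay} give
\[
p_K\le Q_Kg_K^{K,\cB}\esc(K)\le C\esc(K).
\]
Set $y_L=(1+(x_K-x_L)\cdot\nu/h)^+$. If $\omega_K\le1$ and $\omega_L>y_L$, then
$L$ comes after $K$. We condition on the path of $\xi$, which is independent of
$\omega$, and then use Jensen's inequality and Lemma \ref{lem:basic}(a):
\[
\E_\omega p_K\ge(1-e^{-1})\,
\E_K\exp\Big(-\sum_{L\text{ visited}}y_L\Big)
\ge(1-e^{-1})\exp\Big(-\sum_{L\in\cB}Q_Lg_L^{K,\cB}y_L\Big).
\]
If $y_L>0$, then Lemma \ref{lem:decay} applies to $L$, and
$y_L\le1+|x_K-x_L|/h$. By (T), at most $Ck^2$ centroids lie within distance
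$kh$ of $x_K$ for $k\ge1$. The last sum is therefore at most $C$, which proves
the claim.
\end{proof}

\section{Proof of convergence -- Theorems \ref{thm:2} and \ref{thm:d}}
\label{sec:proof}

By Proposition \ref{prop:moment} and \eqref{eq:err}, both theorems follow once
we show that $\cV\le C\varepsilon_d(h)$.
\medskip

\noindent\textbf{Step 1.} (Proof of Theorem \ref{thm:d}) For $d\ge3$ this is
Proposition \ref{prop:log} with $\cB=\cT$.
\medskip

\noindent\textbf{Step 2.} (Localisation) From now on $d=2$. Since $\cV\le1$,
we may assume that $h\le h_0$. Fix $K_0$ and set
\[
\beta=|a(x_{K_0})|,\qquad r=\frac{\max\{\beta,h^{1/4}\}}{8\Lambda},\qquad
\cB=\{K:|x_K-x_{K_0}|\le r\},\qquad g=g^{K_0,\cB}.
\]
For small $h_0$ we have $h\le r$, so on the cells of $\cB$,
\begin{align}\label{eq:box}
|a-a(x_{K_0})|\le2\Lambda r=\tfrac14\max\{\beta,h^{1/4}\}
\qquad\text{and}\qquad|a|\le10\Lambda r.
\end{align}
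Let $b_K=\one_{K\notin\cB}\sum_Lq_{LK}g_L\ge0$. Then
\[
Q_Kg_K-\sum_Lq_{LK}g_L=\one_{K=K_0}-b_K\qquad\text{for all }K\in\cT,
\]
and by uniqueness $g^{K_0}=g+\sum_Kb_Kg^K$.

To bound $\sum_Kb_K$ we use the Lyapunov function $\psi_K=|x_K-x_{K_0}|$. By
\eqref{eq:q} and \eqref{eq:box}, $\cA\psi\le20\Lambda\alpha^{-2}r=\lambda r/2$
on $\cB$. Then \eqref{eq:duality} with $f=g$ and $v=\psi$ gives
\[
r\sum_Kb_K\le\sum_Kb_K\psi_K=\sum_K|K|g_K(\cA\psi-\lambda\psi)_K\le\frac r2.
\]
Since $\cV(\cdot)$ is a seminorm, we conclude that
\begin{align}\label{eq:split}
\cV(g^{K_0})\le\cV(g)+\tfrac12\cV.
\end{align}

\noindent\textbf{Step 3.} (Slow flow) If $\beta\le h^{1/4}$, then
$\bar a\le Ch^{1/4}$ by \eqref{eq:box}. Proposition \ref{prop:log} gives
$\cV(g)\le C(h^{5/4}\log\frac1h)^{1/2}\le Ch^{1/2}$.
\medskip

\noindent\textbf{Step 4.} (Fast flow) If $\beta>h^{1/4}$, then (F) holds with
$\nu=-a(x_{K_0})/\beta$, and $\bar a\le\frac54\beta$. Take
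\[
s_*=\frac1{\beta h^{1/2}},
\]
and split the sum $\cV(g)=h\sum_{K,L}q_{LK}|g_K-g_L|$ according to the value
of $g_K$. By Proposition \ref{prop:high}, the terms with $g_K\ge s_*$ add up to
at most $Ch^{1/2}$. If $g_K<s_*$, then
\[
|g_K-g_L|\le(g_L-s_*)^++\sum_{s\in2^\Z,\,s\le s_*}\delta_s(g_K,g_L).
\]
By Lemmas \ref{lem:diss} and \ref{lem:tight}, these terms add up to at most
\[
2h+C(h\beta)^{1/2}\sum_{s\in2^\Z,\,s\le s_*}\min\{1,s\Sigma\}^{\gamma/2}
\le2h+C(h\beta)^{1/2}\big(1+\log^+(s_*\Sigma)\big).
\]
Here $\log^+(s_*\Sigma)\le\log(\Sigma h^{-1/2})+\log^+(1/\beta)$. Since
$\beta\le\Lambda$ and $\beta^{1/2}\log^+(1/\beta)\le1$, we obtain
\begin{align}\label{eq:local}
\cV(g)\le Ch^{1/2}\big(1+\log(\Sigma h^{-1/2})\big).
\end{align}

\noindent\textbf{Step 5.} (Proof of Theorem \ref{thm:2}) By Steps 3 and 4,
\eqref{eq:local} holds for every $K_0$. Insert it in \eqref{eq:split}, take the
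supremum over $K_0$, and absorb $\frac12\cV$ on the left. The number
$y=\Sigma h^{-1/2}\in[1,\infty)$ then satisfies $y\le C(1+\log y)$. Hence
$y\le C$, and $\cV\le Ch^{1/2}$. \qed

\section{The counterexample -- proof of Theorem \ref{thm:lower}}
\label{sec:example}

We first work in $\R^3$ with lattice spacing one, and we call $e_3$ the upward
direction. For $a=-e_3$, the flux $q_{KL}$ is the area of the horizontal
projection of the upper face of $K$ that it shares with $L$. Vertical faces
carry no flux. So whenever the chain leaves a cell it goes upwards, through a
face chosen with probability proportional to its projected area. The law of
the sequence of cells visited does not depend on $\tau$.

\subsection*{Meshes that simulate random walks}
Let $\mathcal E$ be a set of nearest neighbour bonds of $\Z^2$, either all
parallel to $e_1$ or all parallel to $e_2$. A \emph{lazy step along
$\mathcal E$} crosses each bond of $\mathcal E$ at the current site with
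probability $\frac14$, and otherwise stays put. We identify $(i,j)\in\Z^2$ with
the square $[i,i+1]\times[j,j+1]$. Its antidiagonal cuts it into a lower left
triangle $T^-_{ij}$ and an upper right triangle $T^+_{ij}$. These triangles
form the \emph{base triangulation} of the plane.

\begin{lemma}\label{lem:mesh}
For every such $\mathcal E$ there is a conforming mesh of
$\R^2\times[0,36]$ by tetrahedra with vertices in $\Z^3$ and diameter at most
$3$, with the following properties.
\begin{enumerate}[(a)]
\item It induces the base triangulation on the bottom and top planes.
\item If the chain enters through either triangle of the square $(i,j)$, then
the square through which it leaves is obtained from $(i,j)$ by a lazy step
along $\mathcal E$. In between, the chain stays above $(i,j)$ and the squares
joined to $(i,j)$ by $\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
We advance a front, as in tent pitching \cite{US}. A front is the piecewise
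linear graph determined by a triangulation with vertex set $\Z^2$ and by
integer heights $z$ at the vertices. There are two moves.
\smallskip
\begin{description}
\item[Lift] Raise one vertex by one. The region swept out consists of one
tetrahedron above each triangle at that vertex. Each has one lower face, one
upper face, and two vertical faces shared with other tetrahedra of the same
lift.
\item[Flip] Let two triangles $pqr$ and $pqs$ form a parallelogram, with
$z(r)+z(s)>z(p)+z(q)$. Replace the diagonal $pq$ by $rs$. The region swept out
is one tetrahedron. It projects onto the whole parallelogram and has two lower
and two upper faces.
\end{description}
\smallskip
All lower and upper faces are triangles of a front, so these moves produce a
conforming mesh. The chain passes straight through a lift tetrahedron. It
leaves a flip tetrahedron through each upper face with probability $\frac12$,
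however it entered.

Any two base triangles $pqr$ and $pqs$ with a common edge form a parallelogram
of diameter at most $\sqrt5$. Take a family of such pairs whose vertex sets are
disjoint, and start from the flat base front at height $0$. For one pair after
the other, lift $r$ once, flip, lift $p$ twice, and flip back. Then lift all
vertices to height $2$. Each point of the plane is affected by finitely many
moves. The result is a mesh of $\R^2\times[0,2]$ with cells of diameter at most
$3$, which we call a \emph{slab}. A chain entering through a triangle of a
chosen pair leaves through each triangle of that pair with probability
$\frac12$. A chain entering through any other triangle leaves through the same
triangle. We say that the slab \emph{mixes} the chosen pairs.

Consider pairs of the three types
\[
\{T^-_{ij},T^+_{ij}\},\qquad\{T^+_{ij},T^-_{i+1,j}\},\qquad
\{T^+_{ij},T^-_{i,j+1}\}.
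\]
Two pairs of the same type have no triangle in common. Their vertex sets are
disjoint if their indices $(i,j)$ are congruent modulo $3$. So any set of pairs
of one type can be mixed by nine slabs. We use nine slabs to mix all pairs of
the first type, and nine more to mix the pairs of the second or third type that
correspond to the bonds of $\mathcal E$. After the first nine slabs the chain
is in $T^-_{ij}$ or $T^+_{ij}$, each with probability $\frac12$. It then
crosses the corresponding bond with probability $\frac12$, if that bond is in
$\mathcal E$. This is a lazy step.
\end{proof}

\subsection*{A fast walk}
Let $J\ge1$ be an integer and $\ell=2^J$, and consider the horn
\[
\Omega=\big\{(i,j)\in\Z^2:\ i\ge0,\ 0\le j<w(i)\big\},\qquad
w(i)=2^{\min\{\lfloor i/\ell\rfloor,\,J\}}.
\]
A \emph{stage} consists of $\ell^2$ lazy steps along the bonds of $\Omega$
parallel to $e_2$, followed by $\ell^2$ lazy steps along the bonds of $\Omega$
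parallel to $e_1$. Start at $(0,0)$, and let $I_k$ be the first coordinate
after $k$ stages.

\begin{lemma}\label{lem:horn}
There is an absolute constant $c_*>0$ such that
$\Prob(I_J\ge c_*J\ell)\to1$ as $J\to\infty$.
\end{lemma}

Thus the walk travels a distance of order $J\ell$ in $2J\ell^2$ steps. This is
a variant of the example of \cite{BP}, and we prove it in Appendix
\ref{app:horn}.

\subsection*{The error}
Let $\rho=h/d$, and let $J$ be the largest integer with
$72\rho J4^J\le\frac12$. For small $h$,
\begin{align}\label{eq:J}
\rho J\ell^2\ge c\quad\text{and}\quad J\ge c\log\frac1h,
\quad\text{so that}\quad
\rho J\ell=(\rho J)^{1/2}(\rho J\ell^2)^{1/2}
\ge c\Big(h\log\frac1h\Big)^{1/2}.
\end{align}
Starting at height $0$, stack the $2J\ell^2$ meshes of Lemma \ref{lem:mesh}
that realise $J$ stages. They fill the heights from $0$ to $72J\ell^2$. Fill
the rest of $\R^3$ with slabs that mix no pairs, and scale the mesh by $\rho$.
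All mixing now takes place in $\{0\le x_3\le\frac12\}$. If $d>3$, take products
with the cubes of the grid $\rho\Z^{d-3}$. The new faces carry no flux, so the
chain is unchanged. The cells have diameter at most $\rho\sqrt{d+6}\le h$ and
volume at least $\rho^d/6$. Hence (T) holds with $\alpha$ depending only on
$d$.

Let $K_0$ be the cell with lower face $\rho T^-_{00}\times\{0\}$, times
$[0,\rho]^{d-3}$ if $d>3$. It contains the origin, and $Z_t(0)=te_3$. Let
\[
u_0(x)=x_1\zeta(x),\qquad 0\le\zeta\in C_c^\infty(\R^d),\qquad
\zeta=1\text{ on }\{|x|\le3\}.
\]
Then $u(t,0)=0$, so $|u(t,x)|\le Ch$ for $x\in K_0$.

The chain started at $K_0$ stays above the squares of $\rho\Omega$, where
$x_1\ge0$. Thus $u^0_{K_n}\ge0$ almost surely. Let $t_n\in[1,2]$. By Theorem
\ref{thm:d}(i) and Lemma \ref{lem:horn}, for small $h$ the event
\[
|X_n-t_ne_3|\le\tfrac14\qquad\text{and}\qquad I_J\ge c_*J\ell
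\]
has probability at least $\frac12$. On this event the cell $K_n$ lies above
all mixing slabs and inside $\{|x|\le3\}$. So $u_0(x)=x_1\ge\rho I_J$ on
$K_n$. By \eqref{eq:J},
\[
u^n_{K_0}=\E_{K_0}[u^0_{K_n}]\ge\tfrac12c_*\rho J\ell
\ge c\Big(h\log\frac1h\Big)^{1/2}.
\]
Since $|u(t_n,x)|\le Ch$ on $K_0$, the theorem follows. \qed

\appendix

\section{Proof of Lemma \ref{lem:decay}}\label{app:decay}

Exponential weights of the kind used here are standard for transport problems,
see e.g.\ \cite{JNP}. Fix $K\in\cB$ and write $g=g^{K,\cB}$. For
$\kappa\in(0,1]$ let
\[
\varphi(x)=\exp\Big(\frac\kappa h\Big(\frac12|x-x_K|-(x-x_K)\cdot\nu\Big)\Big).
\]
Put $\varphi_L=\varphi(x_L)$, and let $\varphi_{LM}=\varphi_{ML}$ be the mean
of $\varphi$ over $\sigma_{LM}$. Since $|D\log\varphi|\le\frac{3\kappa}{2h}$,
the values of $\varphi$ on neighbouring cells are comparable, and
$|\varphi_L-\varphi_{LM}|\le C\kappa\varphi_L$. The constants in this proof do
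not depend on $\kappa$ until it is fixed. By (F), almost everywhere on the
cells of $\cB$,
\begin{align}\label{eq:weight}
a\cdot D\varphi\ge\frac\kappa h\Big(-a\cdot\nu-\frac{|a|}2\Big)\varphi
\ge\frac\kappa h\Big(\frac34-\frac58\Big)\beta\varphi
=\frac{\kappa\beta}{8h}\varphi.
\end{align}

Multiply the inequality of Lemma \ref{lem:basic}(b) in the cell $L$ by
$2g_L\varphi_L$, and sum over $L$. As $\varphi_K=1$, we get
\[
\sum_{L,M}q_{ML}\varphi_L\big[(g_L^2-g_M^2)+(g_L-g_M)^2\big]\le2g_K.
\]
By Young's inequality,
\[
|\varphi_L-\varphi_{LM}|\,|g_L^2-g_M^2|\le\varphi_L(g_L-g_M)^2
+C\kappa^2\varphi_L(g_L^2+g_M^2).
\]
Let $W=\sum_L|L|\varphi_Lg_L^2$. By \eqref{eq:q} and (F) it follows that
\[
\sum_{L,M}q_{ML}\varphi_{LM}(g_L^2-g_M^2)\le2g_K+C\kappa^2\frac\beta hW.
\]
By \eqref{eq:flux}, the left-hand side equals
$\sum_Lg_L^2\sum_M\varphi_{LM}\int_{\sigma_{LM}}a\cdot n_{LM}\,dS$. The
function $\varphi-\varphi_{LM}$ has mean zero on $\sigma_{LM}$, and $a$ varies
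by at most $\Lambda h$ there. So for $L\in\cB$, by \eqref{eq:weight},
\[
\sum_M\varphi_{LM}\int_{\sigma_{LM}}a\cdot n_{LM}\,dS
=\int_L\dv(a\varphi)\,dx+\cO(|L|\varphi_L)
\ge\Big(\frac{c\kappa\beta}h-C\Big)|L|\varphi_L.
\]
Altogether
\[
\Big((c\kappa-C\kappa^2)\frac\beta h-C\Big)W\le2g_K.
\]
We fix $\kappa$ small and then $h_0$ small, recalling that
$\beta/h\ge h^{-3/4}$. Then $W\le Chg_K/\beta$. Since $|L|\ge\alpha h^2$, this
gives $\varphi_Lg_L^2\le Cg_K/(\beta h)$ for all $L$. Taking first $L=K$ and
then a general $L$, we find that
\[
g_K\le\frac C{\beta h}\qquad\text{and}\qquad
g_L\le\frac C{\beta h}\,\varphi_L^{-1/2}.
\]
As $Q_Kg_K\ge1$ by \eqref{eq:dual}, the first bound gives $Q_K\ge c\beta h$.
For $L\in\cB$ we have $Q_L\le C(h^2+\beta h)\le C\beta h$. If also
$(x_L-x_K)\cdot\nu\le h$, then
$\varphi_L\ge e^{-1}e^{\kappa|x_L-x_K|/(2h)}$. The second bound now gives the
stated decay. \qed

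\section{Proof of Lemma \ref{lem:horn}}\label{app:horn}

We consider one stage that starts in the column $i$.

\smallskip\noindent
1. (First half) The walk stays in this column, which is a path with
$w=w(i)\le\ell$ sites. Its transition matrix has eigenvalues
$\cos^2\frac{\pi k}{2w}$ and eigenfunctions $\cos\frac{\pi k(j+1/2)}w$ for
$0\le k<w$. Since $\cos y\le e^{-y^2/2}$ on $[0,\frac\pi2]$, after
$\ell^2\ge w^2$ steps every site has probability at least
\[
\frac1w\Big(1-2\sum_{k\ge1}e^{-\pi^2k^2/4}\Big)\ge\frac4{5w}.
\]
Every row of $\Omega$ is a half-line $\{i'\ge i_0\}$. Suppose that
$m\ell\le i<(m+1)\ell$ with $0\le m<J$. If $m=0$, the only row meeting the
column has $i_0=0$. If $m\ge1$, the rows with $2^{m-1}\le j<2^m$, which are
half of those meeting the column, have $i_0=m\ell$. So if $i<J\ell$, then with
probability at least $\frac25$ the walk ends the first half of the stage in a
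row with $i-i_0<\ell$.

\smallskip\noindent
2. (Second half) Let $S$ be the displacement of the lazy walk on $\Z$ after
$\ell^2$ steps. It is symmetric with variance $\ell^2/2$. Put
$y=i-i_0+\frac12$. By reflection, the displacement along the row has the law of
$|y+S|-y$. Its second moment is at most $\ell^2/2$, and its mean is
$2\E(S-y)^+\ge0$. If $i-i_0<\ell$, the mean is at least $2\E(S-\ell)^+$. By the
central limit theorem this is at least an absolute positive constant times
$\ell$ when $J$ is large.

\smallskip\noindent
3. (Summing over the stages) Let $D_k=(I_{k+1}-I_k)/\ell$, and let
$\mathcal F_k$ be generated by the first $k$ stages. By steps 1 and 2 there is
an absolute constant $c_1\in(0,1]$ such that, for large $J$,
\[
\E[D_k\,|\,\mathcal F_k]\ge c_1\one_{I_k<J\ell}\qquad\text{and}\qquad
\E[D_k^2\,|\,\mathcal F_k]\le\tfrac12.
\]
Let $M_k=\sum_{k'<k}(D_{k'}-\E[D_{k'}|\mathcal F_{k'}])$. By Kolmogorov's
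maximal inequality, $\max_{k\le J}|M_k|\le c_1J/4$ with probability at least
$1-8/(c_1^2J)$. On this event there are two cases. If $I_k<J\ell$ for all
$k<J$, then $I_J/\ell\ge c_1J-c_1J/4$. If $I_k\ge J\ell$ for some $k<J$, then
$I_J/\ell\ge J+M_J-M_k\ge J/2$. The lemma follows with $c_*=c_1/2$. \qed

\end{document}
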